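\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\OO{\mathcal O}

\begin{document}
\title{A surface with Galois canonical map of degree $24$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth complex surface with $p_g=3$, $q=0$ and $K^2=24$ whose canonical map is a finite Galois covering of $\PP^2$ of degree $24$. We prove that no surface of general type has a Galois canonical map of higher degree.
\end{abstract}

\section{Introduction}

Consider a smooth minimal surface of general type $S$ whose canonical map $\phi$ has a surface $\Sigma$ as its image, and put $d:=\deg(\phi)$. The basic restriction on $d$ is due to Beauville.

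\begin{theorem}[\cite{Be}]
Either $p_g(\Sigma)=0$ and $d\le36$, or $p_g(\Sigma)=p_g(S)$ and $d\le9$.
\end{theorem}

We say that $\phi$ is {\em Galois} if the field extension $\CC(S)/\CC(\Sigma)$ is Galois. This holds for the classical examples of Tan \cite{Ta} with $d=9$ and of Persson \cite{Pe} with $d=16$. By Du and Gao \cite{DG}, a canonical map which is an abelian covering of $\PP^2$ has degree at most $16$. Rito \cite{Ri1} went beyond this value with a surface having $p_g=3$, $q=0$ and $K^2=d=24$. Later came examples with $d=32$ \cite{GPR}, $d=27$ \cite{Ri2} and $d=36$ \cite{LY,Ri2}; see \cite{MP} for a survey. These surfaces are built as Galois coverings, but the covering used is not the canonical map. To our knowledge, the highest known degree of a Galois canonical map has remained $16$, attained in \cite{Pe} and \cite{Bi}.

Here we show that Rito's invariants can be realized with a Galois canonical map, and that this is optimal.

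\begin{theorem}\label{main}
There is a smooth surface $S$ with $p_g=3$, $q=0$, $K_S^2=24$ and $K_S$ ample whose canonical map is a finite Galois covering of $\PP^2$ of degree $24$, with group $\mathfrak S_3\times\ZZ_2^2$.
\end{theorem}

\begin{theorem}\label{bound}
If the canonical map of a surface of general type is Galois, then $d\le24$.
\end{theorem}

In Theorem \ref{bound} the surface may be irregular, and its canonical system may have fixed components and base points. We do not determine which smaller degrees occur for Galois canonical maps.

The covering of Theorem \ref{main} is branched on four conics, any two of which osculate at a point. It is constructed in Section \ref{construction}, and Theorem \ref{bound} is proved in Section \ref{thebound}. No computer calculation is needed.

\bigskip
\noindent{\bf Notation}

Varieties are complex and projective, and $\equiv$ stands for linear equivalence. We write $\mathfrak S_3$ for the symmetric group on three letters, $\mathcal D_n$ for the dihedral group of order $2n$, and $\varphi$ for Euler's function. A plane curve and its equation are denoted by the same letter. For the standard results on surfaces that we use, see \cite{BHPV}.

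\section{Galois coverings}

Let $X\to\PP^2$ be a finite Galois covering with $X$ normal. The {\em local group} at $x\in\PP^2$ is the stabilizer of a point of $X$ over $x$. It is a quotient of the local fundamental group at $x$ of the complement of the branch curve.

\begin{proposition}\label{smooth}
Suppose that near $x$ the branch curve consists of two smooth branches with intersection multiplicity $k$, both of ramification index $2$. If $4k$ divides the order of the local group, then $X$ is smooth over $x$.
\end{proposition}

\begin{proof}
In suitable coordinates the branch curve is $s^2=t^{2k}$. The map $t=\alpha\beta$, $s=(\alpha^{2k}+\beta^{2k})/2$ is the quotient of $\CC^2$ by $\mathcal D_{2k}$ and has the same ramification as $X$. Since $\CC^2\setminus\{0\}$ is simply connected, this map factors locally through $X$. Comparing degrees, the two germs coincide.
\end{proof}

Let $C\to\PP^1$ be a $G$-covering of curves with local monodromies $g_1,\ldots,g_N$. By the Chevalley--Weil formula, a nontrivial irreducible representation $\pi$ of $G$ occurs in $H^1(C,\CC)$ with multiplicity
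\begin{equation}\label{CW}
-2\dim\pi+\sum_i{\rm codim}\,\pi^{g_i}.
\end{equation}

We also need a count of fixed points. The argument is the one given by Mukai \cite{Mu} for symplectic automorphisms of K3 surfaces.

\begin{proposition}\label{fix}
Let $S$ have $p_g=3$, $q=0$ and $|K_S|$ free. Let $g$ be an automorphism of order $n>1$ acting trivially on $H^0(K_S)$. Then $\det(dg)=1$ at each fixed point, and the number of fixed points is
$$f(n):=\frac{48}{n\prod_{p\mid n}(1+1/p)}.$$
The trace of $g$ on $H^{1,1}(S)$, a space of dimension $40-K_S^2$, is $f(n)-8$.
\end{proposition}

\begin{proof}
Some invariant $2$-form is nonzero at a given fixed point. So the eigenvalues there are $\zeta^{\pm1}$, with $\zeta$ a primitive $n$-th root of unity. The holomorphic Lefschetz formula gives $\sum|1-\zeta|^{-2}=4$. Average this over the generators of $\langle g\rangle$, using that the mean of $|1-\zeta|^{-2}$ over the primitive roots is $\frac n{12}\prod_{p\mid n}(1+1/p)$. The last assertion is the topological Lefschetz formula.
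\end{proof}

In particular, an abelian group of such automorphisms has cyclic stabilizers.

\section{The construction}\label{construction}

In the Appendix we produce a binary cubic
$$f=a_0T^3-3a_1T^2+3a_2T-a_3,$$
whose coefficients are quadratic forms on $\PP^2$ with no common zero, such that:
\begin{description}
\item{(i)} its discriminant is the product of four smooth conics $Q_0,\ldots,Q_3$, no three of which meet;
\item{(ii)} any two of the conics meet in two points: transversally at one of them, and with multiplicity $3$ at the other, where $f$ has a triple root;
\item{(iii)} $Q_i$ is parametrized by a vector $P_i(u)$ of binary quadratic forms, in such a way that $u\in\PP^1$ is a multiple root of $f$ at the point $P_i(u)$;
\item{(iv)} for $i\ne j$, the greatest common divisor of the three quartic forms in the vector product $P_i\times P_j$ has degree at most $2$.
\end{description}

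\noindent{\bf Step 1} (Construction)\\
The equation $f=0$ defines a divisor $Y\subset\PP^1\times\PP^2$ of bidegree $(3,2)$, which is a triple covering of $\PP^2$ (cf.\ \cite{Mi}). It is connected, and it is normal because the discriminant is reduced. So $Y$ is irreducible, and its Galois closure has group $\mathfrak S_3$. The quadratic subcovering is the double plane $W$ branched on $B:=Q_0+\cdots+Q_3$.

The functions $\sqrt{Q_i/Q_j}$ generate a $\ZZ_2^3$-extension of $\CC(\PP^2)$, which also contains $\CC(W)$. Let
$$\psi:S\longrightarrow\PP^2$$
be the normalization of $\PP^2$ in the compositum of the two Galois extensions. It is branched on $B$ with index $2$, and its group is
$$G=\mathfrak S_3\times_{\ZZ_2}\ZZ_2^3\cong\mathfrak S_3\times\ZZ_2^2.$$

At each of the $12$ singular points of $B$, the image of the local group in $\ZZ_2^3$ has order $4$. Over each of the $6$ points of osculation the normal surface $Y$ has a single point, so there the order of the local group is also divisible by $3$. By Proposition \ref{smooth}, $S$ is smooth.\\

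\noindent{\bf Step 2} (Invariants)\\
Let $H$ be the pullback of a line. The map $S\to W$ is unramified in codimension $1$, and $K_W$ is the pullback of a line. Hence $K_S\equiv H$ is ample and $K_S^2=24$.

The smooth locus of $B$ consists of four conics with six points removed from each. It has Euler number $-16$, and $e(\PP^2\setminus B)=7$. Therefore
$$e(S)=24\cdot7-12\cdot16+6\cdot6+2\cdot6=24,$$
and Noether's formula gives $\chi(\OO_S)=4$.\\

\noindent{\bf Step 3} (The canonical map)\\
We decompose $H^0(K_S)$ under $G$. There are eight linear characters: the trivial one, the six characters $\varepsilon_{ij}$ of the double planes branched on $Q_i+Q_j$, and the character of $W$. The first seven correspond to rational surfaces and do not occur. The last one contributes $H^0(K_W)\cong H^0(\OO_{\PP^2}(1))$.

The other irreducible representations are the $\pi\otimes\varepsilon$, where $\pi$ is the $2$-dimensional representation of $\mathfrak S_3$ and $\varepsilon$ is $1$ or some $\varepsilon_{ij}$. The group ${\rm Gal}(S/Y)$ fixes a nonzero vector of $\pi$. So if $\pi\otimes\varepsilon$ occurs, there is a $2$-form $\omega\ne0$ on which ${\rm Gal}(S/Y)$ acts through $\varepsilon$. We show that this is impossible.

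If $\varepsilon=1$, then $\omega$ descends to a section of $\omega_Y=\OO_Y(1,-1)$. This sheaf has negative degree on the fibres of $Y\to\PP^1$, hence no sections.

If $\varepsilon=\varepsilon_{ij}$, then $\omega\sqrt{Q_iQ_j}$ descends to a nonzero section $\ell$ of $\OO_Y(1,1)$. By (iii), the ramification curve of $Y$ over $Q_i$ is $R_i:=\{(u,P_i(u))\}$. The map $S\to Y$ is unramified over the general points of $R_i$ and $R_j$, so $\ell$ vanishes on both curves. Since $H^1(\OO_{\PP^1\times\PP^2}(-2,-1))=0$, the section $\ell$ is given by a vector $\ell(u)$ of linear forms, and
$$\ell(u)\cdot P_i(u)=\ell(u)\cdot P_j(u)=0.$$
Thus $P_i\times P_j$ is proportional to $\ell$ over $\CC(u)$, and its entries have a common factor of degree at least $3$. This contradicts (iv).\\

\noindent{\bf Step 4} (Conclusion)\\
We have shown that $p_g(S)=3$ and $|K_S|=\psi^*|\OO_{\PP^2}(1)|$. So $\psi$ is the canonical map, and $\chi(\OO_S)=4$ gives $q(S)=0$. This proves Theorem \ref{main}.

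\begin{remark}
The centre $\ZZ_2^2$ of $G$ acts trivially on $H^0(K_S)$. By Proposition \ref{fix}, the quotient has $K^2=6$ and $24$ nodes, like the intermediate surface in \cite{Ri1}. The quotient by one central involution has a Galois canonical map of degree $12$.
\end{remark}

\section{The bound}\label{thebound}

Let $S$ be minimal and suppose that $\phi$ is Galois, with group $G$ of order $d\ge25$. Write $K:=K_S$. The inequalities
$$d(p_g-2)\le K^2\le9\chi(\OO_S)$$
give $p_g=3$, $\Sigma=\PP^2$, $K^2\le36$ and $q\le1$, with $q=0$ if $K^2\ge28$.

The group $G$ acts on $S$ by automorphisms. It acts trivially on $\PP^2$, so it acts on $H^0(K)$ through a character $\xi$. Let $G_0:=\ker\xi$ and let $m$ be the order of $\xi$. We have $m>1$, because $p_g(\PP^2)=0$.\\

\noindent{\bf Step 1} (Restriction to a line)\\
Write $|K|=|M|+Z$, with $Z$ the fixed part. Let $\widetilde S\to S$ be the blow-up of the base points of $|M|$, including the infinitely near ones, and let $\mu_j$ be their multiplicities. The pullback $H$ of a line to $\widetilde S$ satisfies
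\begin{equation}\label{three}
h^0(H)=3.
\end{equation}
A general $C\in|H|$ is a smooth connected $G$-covering of a line. Let $g_1,\ldots,g_N$ be its local monodromies, of orders $n_i$, and set
$$\rho:=\sum_i(1-1/n_i).$$

Part (b) of the next lemma is an equivariant relative of the splitting of canonical covers over a line found by Gallego and Purnaprajna \cite{GP}.

\begin{lemma}\label{line}
\begin{description}
\item{\rm(a)} $4\le\rho\le2+2K^2/d$. If $\rho=4$, then $|K|$ is free. If the upper bound is attained, then $Z=0$ and all $\mu_j=1$.
\item{\rm(b)} Each nontrivial irreducible representation $\pi$ occurs in $H^0(K_C)$ at least $\dim\pi$ times, and $\xi$ occurs at least three times. Consequently
$$\sum_i{\rm codim}\,\pi^{g_i}\ge4\dim\pi,$$
and $\xi(g_i)\ne1$ for at least six indices $i$, at least eight if $m=2$.
\item{\rm(c)} $3\varphi(m)\le45-K^2$.
\item{\rm(d)} If $d\ge28$ and $|G_0|$ is even, then $K^2\le32$.
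\end{description}
\end{lemma}

\begin{proof}
(a) We have $d=M^2-\sum\mu_j^2$. The Hurwitz and adjunction formulas for $C$ then give
$$d(\rho-4)=MZ+\sum\mu_j(\mu_j+1),\qquad K^2-d=KZ+MZ+\sum\mu_j^2.$$
Moreover $MZ>0$ if $Z\ne0$, since canonical divisors are $1$-connected.

(b) The summand of $\phi_*\OO_C$ attached to $\pi$ is a sum of $\dim\pi$ line bundles $\OO(-a)$ with $a\ge1$. It suffices to exclude $a=1$, for then $H^1(\OO_C)$ contains every nontrivial $\pi$ at least $\dim\pi$ times, and so does its dual.

Suppose that $a=1$ occurs. Then $\pi$ occurs in $H^0(\OO_C(H))$, hence in $H^1(\OO_S)$ by (\ref{three}). As $q\le1$, we get $\dim\pi=1$. The corresponding summand of $\phi_*\OO_{\widetilde S}$ is reflexive of rank one, so it is $\OO_{\PP^2}(-1)$. This contradicts (\ref{three}).

The products of sections of $K_{\widetilde S}$ and of $H$ restrict to a $3$-dimensional subspace of $H^0(K_C)$ with character $\xi$. The remaining assertions follow from (\ref{CW}).

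(c) The rational representation $H^2(S,\mathbb Q)$ has dimension $46-8q-K^2$. It contains the trivial character, and each Galois conjugate of $\xi$ at least three times.

(d) Here $q=0$. Let an involution in $G_0$ fix a smooth, possibly empty, curve $R$ and $k$ isolated points. The holomorphic Lefschetz formula gives $k=16+KR$. The topological one then gives
$$16-R^2=k+e(R)\le e(S)=48-K^2.$$
Invariant $2$-forms vanish on $R$, so $R\le Z$. If $R^2>0$, the index theorem yields $KR\ge6$ and $MR\ge6$, hence $K^2\ge d+12>36$. Therefore $R^2\le0$.
\end{proof}

\begin{lemma}\label{free}
Assume that $\rho=4$. Then $q=0$, and every $g\ne1$ has $4-4\,{\rm Re}\,\xi(g)$ fixed points on $C$. Every $g\notin G_0$ has the same order as $\xi(g)$. If $m$ is even, then $G_0$ is abelian, and the elements with $\xi(g)=-1$ act on it by inversion.
\end{lemma}

\begin{proof}
The canonical model $X$ of $S$ is finite over $\PP^2$. The summands of $\phi_*\OO_X$ attached to linear characters are line bundles, so they have no $H^1$. Thus $q\ne1$.

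The curve $C$ has genus $d+1$, so the lower bounds for the multiplicities in Lemma \ref{line}(b) are equalities. Hence $g\ne1$ has trace $2\xi(g)-1$ on $H^0(K_C)$, which gives the number of fixed points. It follows that $\xi$ is injective on the stabilizers of points of $C$, and that every $g\notin G_0$ lies in one of them. If $\xi(g)=-1$, then $(gb)^2=1$ for all $b\in G_0$, which proves the last claim.
\end{proof}

When $\rho=4$, the group $G_0$ preserves $2$-forms with no common zero. So the cyclic covering $W:=X/G_0$ of $\PP^2$ has only rational double points, $S/G_0\to W$ is a crepant partial resolution, and $X\to W$ is unramified in codimension $1$. Let $\Delta$ be the branch curve of $X\to\PP^2$, with coefficient $1-1/n$ on the components of index $n$. The pair $(\PP^2,\Delta)$ is log terminal because $X$ is, so $\Delta$ has multiplicity less than $2$ at every point.

Below, (a)--(d) refer to Lemma \ref{line}. Note that (a) gives $\rho\le2+72/d$.\\

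\noindent{\bf Step 2} ($d\ne27,32,36$)\\
Suppose first that $G$ has a quotient $\ZZ_p$ with $p\ge5$ prime. By (b), $p$ divides at least four of the $n_i$.

If $p\nmid m$, then $d\ne25$. Each index with $\xi(g_i)\ne1$ contributes at least $1/2$ to $\rho$, and each index with $p\mid n_i$ adds at least a further $(p-1)/(2p)$. So $\rho\ge5-2/p$. This exceeds $2+72/d$ for $(d,p)=(26,13)$, for $(28,7)$, and for all $d\ge29$.

If $p\mid m$, then (c) gives $p=5$ and $K^2\le33$, so $d=25$ or $30$. For $d=25$ we get $\rho\ge6\cdot\frac45>2+\frac{66}{25}$. For $d=30$ we get $\rho\le\frac{21}5$, which forces the orders to be $5,5,5,5,2,2$. But a group of order $30$ has a quotient $\ZZ_2$, so at least four orders are even.

By the classification of the groups of these orders, there remain
$$\ZZ_3\times\mathcal D_5,\quad\ZZ_7\rtimes\ZZ_4,\quad\mathcal D_{13},\quad\mathcal D_{14},\quad\mathcal D_{15},\quad\mathcal D_{17}.$$
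In the first two cases consider the quotient $\mathcal D_5$, respectively $\mathcal D_7$. Say that $r$ of the $g_i$ map to reflections and $t$ to nontrivial rotations. By (b), $r\ge4$ and $r+2t\ge8$.

For $\ZZ_7\rtimes\ZZ_4$ the reflections lift to elements of order $4$. Hence
$$\rho\ge\tfrac34r+\tfrac67t\ge\tfrac{33}7>2+\tfrac{72}{28}.$$
For $\ZZ_3\times\mathcal D_5$ at least four orders are divisible by $3$. The factor $3$ adds $2/15$ to the contribution of a rotation, and at least $1/3$ to that of any other element. Thus $\rho\ge\frac{18}5+\frac{14}{15}$ if $t\le2$, and $\rho\ge\frac{22}5+\frac8{15}$ if $t\ge3$. Both contradict $\rho\le\frac{22}5$.

For $G=\mathcal D_n$ we have $m=2$, so at least eight of the $g_i$ lie outside $G_0$, and their number is even. By (a) and (d),
$$\rho-4\le\tfrac{10}{13},\ \tfrac27,\ \tfrac25,\ \tfrac2{17}\qquad\text{for }n=13,\ 14,\ 15,\ 17.$$
In each case this leaves room only for eight involutions. So $\rho=4$, and $G_0\cong\ZZ_n$ by Lemma \ref{free}. Now apply Proposition \ref{fix}. The numbers $f(13)$ and $f(17)$ are not integers. For $n=14$ and $n=15$, the dimension of the $G_0$-invariant part of $H^{1,1}(S)$ would be
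$$\frac{12+8-6\cdot2-6\cdot6}{14}=-2,\qquad\frac{10+2\cdot4+4\cdot0-8\cdot6}{15}=-2.$$

\noindent{\bf Step 3} ($d=27$)\\
Here $\rho\le14/3$. If $G$ does not have exponent $3$, its elements of order $3$ lie in a subgroup of index $3$. Then (b) gives $\rho\ge4\cdot\frac89+2\cdot\frac23>\frac{14}3$. So $G$ has exponent $3$, $G_0\cong\ZZ_3^2$, and $N$ is $6$ or $7$.

Let $N=7$. By (a), $K^2=36$, $Z=0$, and there are nine base points, possibly infinitely near, all with $\mu_j=1$. Since $Z=0$, an element $g\ne1$ of $G_0$ has only isolated fixed points. Say that $\det(dg)=1$ at $k_1$ of them and that $dg$ is scalar at the other $k_2$. The two Lefschetz formulas give
$$k_1/3+k_2/6=4,\qquad k_1+k_2\le e(S)=12,$$
so $k_2=0$. At a fixed point with $\det(dg)=1$, the local equation of an invariant $2$-form has no linear term. Such a point is therefore not a base point.

Thus $G_0$ acts freely on the base points. So they are nine distinct simple points, each with a stabilizer $\langle h\rangle$ of order $3$ in $G$. At such a point the linear terms of the $2$-forms span the cotangent space. Hence $dh$ is a scalar $\zeta$, and $\xi(h)=\zeta^3=1$. This contradicts the freeness of the action of $G_0$.

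Let $N=6$. Then $\rho=4$, and $W$ is given by $w^3=B$ for a reduced sextic $B$. Since $W$ has rational double points, $B$ has only singularities $A_1,A_2,A_3,A_4$, with $\delta$-invariants $1,1,2,2$. Over them $W$ has singularities $A_2,D_4,E_6,E_8$. A crepant partial resolution of these has at most $1,1,2,2$ points of type $A_2$. So $S/G_0$ has at most $\sum\delta\le15$ such points. But $f(3)=12$, so it has $4\cdot12/3=16$ of them.\\

\noindent{\bf Step 4} ($d=32,36$: reduction to one group)\\
If $d=36$, then $|G_0|$ is odd by (d). So $m=4$ by (c), and $|G_0|=9$. If $d=32$, then $|G_0|$ is even by (c), and $K^2=32$ by (d). In both cases $\rho=4$. Since $4-4\,{\rm Re}\,\xi(g)$ is an integer, $m$ is $2$ or $4$.

Let $d=32$. Take $g$ with $\xi(g)$ of order $m$, and let $A\subset G_0$ be the subgroup of elements commuting with $g$. It does not depend on $g$, and the centralizer of $g$ is the abelian group $\langle g\rangle\times A$. The element $g$ has $16/m$ fixed points on $C$, and they come in sets of $|A|$ in the fibres of $C\to\PP^1$. So the part of the branch curve with inertia group conjugate to $\langle g\rangle$ has degree $16/(m|A|)$. In particular $m|A|\le16$.

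Suppose that $m|A|=16$. Then the components of index $m$ are lines, $A$ is central, and $G/A$ is abelian. For $b\in G_0\setminus A$, no conjugate of $g$ commutes with a conjugate of $gb$. So the local group is nonabelian at the point where the two corresponding lines meet. As $\Delta$ has multiplicity less than $2$, this point is either a node of the branch curve, or $m=2$ and it is an ordinary triple point. At a node the local group is abelian. At a triple point the product of the three meridians is central in the local group and lies outside $G_0$, so the local group is again abelian. This is a contradiction.

Hence $m|A|\le8$. Elements of $G_0$ of order $2,4,8$ have traces $8,0,-4$ on the $8$-dimensional space $H^{1,1}(S)$. A subgroup $\ZZ_8$ would thus have no invariant class, which is absurd. If $m=4$ and $G_0\cong\ZZ_2^3$, then $g^2$ acts trivially on $G_0$, so $|A|\ge4$. We are left with
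$$m=4,\ G_0\cong\ZZ_4\times\ZZ_2\qquad\text{or}\qquad m=2,\ G_0\cong\ZZ_4^2.$$

In both groups, an involution which is a square lies in two cyclic subgroups of order $4$. Their fixed sets are disjoint and have $8$ points each, so together they give all $16$ fixed points of the involution. The involutions act trivially on $H^{1,1}(S)$, so each of them preserves every $(-2)$-curve and has a fixed point on it. It follows that a singular point of $X$ would be fixed by all of $G_0$. Then $G_0$ would be a quotient of the local fundamental group of a rational double point of $W$. But the abelian quotients of such a group are cyclic or $\ZZ_2^2$. So $X=S$. This also holds for $d=36$, since $S$ is then a ball quotient.

Now let $m=4$, with $d=32$ or $36$. Counting fixed points on $C$, the branch curve consists of a quartic of index $4$ and a conic of index $2$. Take $b\in G_0$ of order $4$, respectively $3$, and a fixed point $P\in S$ of $b$. The group $G_P\cap G_0$ is cyclic, so the stabilizer $G_P$ normalizes $\langle b\rangle$. An element $g$ with $\xi(g)$ of order $4$ cannot normalize $\langle b\rangle$, because $g^2$ inverts $b$. So $\phi(P)$ is not on the quartic. Then $G_P$ is generated by at most two commuting involutions, which contradicts $b\in G_P$.\\

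\noindent{\bf Step 5} (Conclusion)\\
It remains to exclude $m=2$, $G_0\cong\ZZ_4^2$. The branch curve is the union of four conics $Q_0,\ldots,Q_3$, one for each conjugacy class outside $G_0$. By Step 4 the double plane $W=S/G_0$ has only singularities of type $A_3$. So the conics are smooth and pairwise bitangent, at $12$ distinct points. This is Naruki's configuration \cite{Na}, whose equations we now recover.

After scaling, $Q_k=Q_0-X_k^2$ for $k=1,2,3$, with pairwise non-proportional linear forms $X_k$. The pencil spanned by $Q_i$ and $Q_j$ contains a double line, so $Q_0=\alpha X_i^2+(1-\alpha)X_j^2+L^2$ for some $\alpha$ and $L$. For the bilinear form dual to $Q_0$, this says that $(X_i,X_j)=0$ and $(X_i,X_i)^{-1}+(X_j,X_j)^{-1}=1$. Hence $2Q_0=X_1^2+X_2^2+X_3^2$, that is,
$$Q_0=Q_1+Q_2+Q_3,\qquad X_k^2=Q_i+Q_j\quad\text{for }\{i,j,k\}=\{1,2,3\}.$$

Dehomogenize with respect to a general line, and put $F:=\CC(\PP^2)$ and $r_j:=\sqrt{Q_j}$. The subfield of $\CC(S)$ fixed by the squares of $G_0$ is the $\ZZ_2^3$-extension $E$ generated by the products $r_ir_j$. In $E$ consider
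$$\beta_k:=r_0r_k+\sqrt{-1}\,r_ir_j,\qquad\beta_k':=r_0r_k-\sqrt{-1}\,r_ir_j.$$
Expanding the products gives
\begin{equation}\label{beta}
\beta_k\beta_k'=(X_iX_j)^2,\qquad\beta_1\beta_2\beta_3=\sqrt{-1}\,(X_1X_2X_3)^2.
\end{equation}
As $\beta_k$ and $\beta_k'$ do not vanish on a common curve, $E(\sqrt{\beta_k})/F$ is unramified outside the conics.

An element $\sigma\in{\rm Gal}(E/F)$ sends $\beta_k$ to $\beta_k$, $\beta_k'$, $-\beta_k'$ or $-\beta_k$. Accordingly $\sigma(\beta_k)=h^2\beta_k$ with
$$h=1,\qquad X_iX_j/\beta_k,\qquad\sqrt{-1}\,X_iX_j/\beta_k,\qquad\sqrt{-1}.$$
The square of a lift of $\sigma$ multiplies $\sqrt{\beta_k}$ by $h\,\sigma(h)=1,1,1,-1$, respectively. So $E(\sqrt{\beta_k})/F$ is Galois, and the lifts of $\sigma$ have order $4$ exactly when $\sigma$ changes the signs of both $r_0r_k$ and $r_ir_j$.

Let $b_k\in G_0$ induce on $E$ the change of sign of $r_0$ and $r_k$, and let $E(\sqrt{\gamma_k})\subset\CC(S)$ be the fixed field of $b_k^2$. In $G/\langle b_k^2\rangle$ the same two elements $\sigma$, and no others, have lifts of order $4$. Hence $E(\sqrt{\beta_k\gamma_k})/F$ has a Galois group of exponent $2$. It is unramified outside the conics, so it is generated by square roots of products of the $Q_j$. Modulo squares of $E$, we therefore have $\beta_k\gamma_k\in\{1,Q_0\}$.

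The product $\gamma_1\gamma_2\gamma_3$ is a square in $E$, because $\CC(S)/E$ is a $\ZZ_2^2$-extension. So is $\beta_1\beta_2\beta_3$, by (\ref{beta}), but $Q_0$ is not. Thus $\beta_k\gamma_k$ is a square for some $k$, and $\sqrt{\beta_k}\in\CC(S)$. This function is not in $F$, and its only pole is a simple one along the pullback of the line at infinity. This contradicts (\ref{three}), and Theorem \ref{bound} is proved.

\appendix
\section*{Appendix}

We construct the cubic $f$ of Section \ref{construction}. Fix $c\in\CC$ with
$$4c^4-c^2+1=0,$$
and put $p:=c^2$. Note that $p$ is not real.

Let $\PP^3$ be the space of cubics $a_0T^3-3a_1T^2+3a_2T-a_3$. The discriminant quartic $D\subset\PP^3$ is the image of the injective map $\nu:\PP^1\times\PP^1\to\PP^3$ given by $(u,v)\mapsto(T-u)^2(T-v)$, that is,
$$(a_0,a_1,a_2,a_3)=\Big(1,\ \frac{2u+v}3,\ \frac{u^2+2uv}3,\ u^2v\Big).$$
Consider the quadric
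$$\Lambda:=\big(a_3+(4p-1)a_1\big)^2-p\big(a_0^2+(16p-10)a_0a_2+9a_2^2\big).$$
Since $p\ne0,1,\frac14$, we can write $\Lambda=(a_3+(4p-1)a_1)^2-\ell_1\ell_2$, with independent linear forms $\ell_1,\ell_2$ in $a_0,a_2$. So $\Lambda$ is a cone. Its vertex is the cubic $3T^2+1-4p$, which is not in $D$. As $p\ne\frac15$, the equations
$$\ell_1=x^2,\qquad\ell_2=z^2,\qquad a_3+(4p-1)a_1=xz,\qquad a_3-pa_1=y^2$$
determine $a_0,\ldots,a_3$ as quadratic forms in $x,y,z$ with no common zero. These are the coefficients of $f$. They define a map $\kappa:\PP^2\to\Lambda$, which is the quotient by $y\mapsto-y$.\\

First we show that $\Lambda\cap D$ splits. Set
$$U:=(3u^2+4p-1)v-(4p+2)u,\qquad V:=u^2-2uv+1.$$
Expanding both sides, one finds
$$9\,\nu^*\Lambda=U^2-9pV^2=\Gamma_+\Gamma_-,\qquad\text{where }\Gamma_\pm:=U\pm3cV.$$
We describe $\Gamma_+$; for $\Gamma_-$ replace $c$ by $-c$. We have
$$\Gamma_+(u,u)=3(u-c)(u^2-1).$$
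The coefficient of $v$ in $\Gamma_+$ is $n(u):=3u^2-6cu+4p-1$. At $u=c$ and $u=\pm1$ it takes the nonzero values $p-1$ and $2(2c\mp1)(c\mp1)$. So $\Gamma_+$ is the graph of a rational function $v(u)$ of degree $2$, and it meets the locus $u=v$ of triple roots at $u=c,\pm1$. The map $\nu|_{\Gamma_+}$ is given by the binary quartic forms $n(u)a_i$.

Substituting $v=(u^2+1)/(2u)$ in $U$ gives $2uU=(u^2-1)(3u^2-4p+1)$. Hence $\Gamma_+$ and $\Gamma_-$ meet at the four points with
\begin{equation}\label{four}
u^2=1\qquad\text{or}\qquad u^2=(4p-1)/3.
\end{equation}
Their intersection number is $4$, so they meet transversally and nowhere else.\\

Next we lift these curves to the plane. On $\Gamma_+$ one computes
$$n(u)(a_3-pa_1)=-(u-c)^2\big(3cu^2+(4p-2)u-c\big).$$
The last factor has discriminant $4(4p^2-p+1)=0$. It is thus $3c(u-u_0)^2$, with $u_0^2=-1/3$. The values $c$ and $u_0$ are distinct and do not satisfy (\ref{four}).

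The quartic forms $n\ell_1$ and $n\ell_2$ are coprime, because the vertex of $\Lambda$ is not in $D$. Their product is a square, so each of them is a square. Hence $\nu|_{\Gamma_+}$ has two lifts $(x(u),\pm y(u),z(u))$ through $\kappa$, given by quadratic forms. Here $x,z$ are coprime and $y$ is a nonzero multiple of $(u-c)(u-u_0)$. The lifts are injective, so they parametrize smooth conics $Q_0$ and $Q_1$, which meet only at $u=c$ and $u=u_0$. In the same way $\Gamma_-$ gives $Q_2$ and $Q_3$.

The octic $\kappa^*D$ contains these four distinct conics, so it is their sum. Each of the four points (\ref{four}) has two preimages under $\kappa$. Each preimage lies on exactly one of $Q_0,Q_1$ and on exactly one of $Q_2,Q_3$. So the octic has $2+2+8=12$ singular points, each lying on two conics. This proves (i) and (iii).\\

At six of these points $f$ has a triple root: the four with $u=\pm1$, the point $u=c$ of $Q_0\cap Q_1$, and the point $u=-c$ of $Q_2\cap Q_3$. There the discriminant has the local form $s^2+t^3$, where $s$ and $t$ vanish at the point. Since the point is double, $s$ is a local coordinate, and the singularity is $A_{3k-1}$ with $k={\rm ord}(t|_{s=0})$. It has two branches, so $k$ is even and the two conics meet with multiplicity at least $3$. The total intersection number of the six pairs of conics is $24=6\cdot3+6\cdot1$. Hence these six multiplicities equal $3$ and the other six equal $1$. Each pair has intersection number $4$, and (ii) follows.

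Finally we check (iv). We have $P_0\times P_1=\pm2y\,(z,0,-x)$, whose entries have greatest common divisor $y$, and similarly for $P_2\times P_3$. For the other pairs, $P_i\times P_j$ vanishes only where $P_i(u)=P_j(u)$ in $\PP^2$, so at no more than two values of $u$, by (ii). At a multiple zero the two parametrizations would agree to first order. Since $v=3a_1/a_0-2u$, the curves $\Gamma_+$ and $\Gamma_-$ would then be tangent, which they are not.

\end{document}
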